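# Fair allocation with conflict graphs: a dichotomy for $H$-free graphs and the remaining bipartite classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Fair $k$-Division Under Conflicts, each of $k$ agents receives an independent set of a conflict graph on the items, and the smallest total profit is to be maximized. Chiarelli et al. proved the problem strongly NP-hard on bipartite graphs and pseudo-polynomially solvable on several graph classes. We determine its complexity on $H$-free graphs for every graph $H$ and every $k\ge2$. It is solvable in pseudo-polynomial time if $H$ is an induced subgraph of $P_5+rP_1$ or of $rP_3$ for some $r$, and strongly NP-hard otherwise. For $rP_3$ and $k\ge4$ the algorithm is randomized, and derandomizing it for all $k$ and $r$ is equivalent to derandomizing bipartite Exact Matching.

We also treat the three bipartite classes left open in earlier work. The problem is pseudo-polynomially solvable on interval bigraphs and strongly NP-hard on chordal bipartite graphs. On planar bipartite graphs it is strongly NP-hard for $k\ge3$, and for $k=2$ it has no pseudo-polynomial algorithm unless FPT = W[1].

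## 1 Introduction

When indivisible items are shared among agents, some pairs of items may be unsuitable for the same recipient, such as two tasks that overlap in time. These pairs form the edges of a *conflict graph*. Chiarelli, Krnc, Milanič, Pferschy, Pivač and Schauer [4] introduced max-min fair allocation in this setting and asked how its complexity depends on the graph. We answer this question for all classes defined by one forbidden induced subgraph, and we resolve the existence of pseudo-polynomial algorithms for the classes listed as open in [4].

### 1.1 Problem definitions

A *partial $k$-coloring* of a graph $G=(V,E)$ is a tuple $(X_1,\dots,X_k)$ of pairwise disjoint independent sets. Given profit functions $p_1,\dots,p_k:V\to\mathbb Z_+=\{0,1,2,\dots\}$, its *profit profile* is $(p_1(X_1),\dots,p_k(X_k))$. The smallest entry of the profile is its *satisfaction level*.

> **Fair $k$-Division Under Conflicts**
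>
> **Input:** A graph $G$ and profit functions $p_1,\dots,p_k$.
>
> **Task:** Find a partial $k$-coloring whose satisfaction level is as large as possible.

We shorten the name to *Fair $k$-Division*. The decision version asks whether a given level $q$ can be reached, and it clearly belongs to NP. Throughout, $k$ is a constant, $n=|V|$ and $Q=\max_j p_j(V)$.

For $k\ge2$ the problem contains Partition even when $G$ has no edges. We therefore look for *pseudo-polynomial* algorithms, whose running time is polynomial in $n$ and $Q$.

### 1.2 Goal and contributions

Our main result is the following dichotomy.

**Theorem 1.** *Fix $k\ge2$ and a graph $H$, and consider Fair $k$-Division on $H$-free conflict graphs.*

*(a) If $H$ is an induced subgraph of $P_5+rP_1$ for some $r$, the problem is solvable in pseudo-polynomial time.*

*(b) If $H$ is an induced subgraph of $rP_3$ for some $r$, the problem is solvable in pseudo-polynomial time, deterministically for $k\le3$ and by a randomized algorithm for $k\ge4$.*

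*(c) For every other $H$, the decision version is strongly NP-complete.*

The algorithms compute the set of all profit profiles. The randomized algorithm always returns a feasible allocation, which is optimal with probability at least $1-2^{-n}$. Proposition 18 shows that (b) holds deterministically for all $k$ and $r$ if and only if bipartite Exact Matching is in P.

The open questions in [4] concern planar bipartite graphs and the chain

$$\text{biconvex}\subseteq\text{convex}\subseteq\text{interval bigraphs}\subseteq\text{chordal bipartite}\subseteq\text{bipartite}.$$

The table shows the resulting picture.

| Conflict graphs | Complexity for fixed $k\ge 2$ | Reference |
|---|---|---|
| biconvex bipartite | pseudo-polynomial | [4] |
| convex bipartite | pseudo-polynomial | [5] |
| interval bigraphs | pseudo-polynomial | Theorem 19 |
| $P_8$-free chordal bipartite | strongly NP-hard, even with identical profit functions | Theorem 4 |
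| bipartite | strongly NP-hard | [4] |
| planar bipartite, $k\ge3$ | strongly NP-hard | Theorem 6 |
| planar bipartite, $k=2$ | not pseudo-polynomial unless FPT = W[1] | Theorem 8 |

Section 2 contains the hardness proofs and Section 3 the algorithms. Section 4 derives approximation schemes.

### 1.3 Overview of related work

Chiarelli et al. [4] gave pseudo-polynomial algorithms for chordal, cocomparability and biconvex bipartite graphs and for bounded treewidth. They proved strong NP-hardness for bipartite graphs and their line graphs. The sequel [5] added algorithms for convex bipartite graphs, bounded clique-width and bounded tree-independence number. None of these tractable classes contains all $P_5$-free or all $2P_3$-free graphs. Other fairness criteria under conflicts are studied in [10, 19].

The closest results concern maximizing the *total* weight of a list $k$-colorable induced subgraph. Following Agrawal et al. [1], this problem was solved on $P_5$-free graphs by Lokshtanov et al. [21] and on $(P_5+rP_1)$-free graphs by Henderson et al. [16]. Galby et al. [12] solved it on $rP_3$-free graphs and obtained, for $k\ge5$, a dichotomy with the same boundary as ours. That boundary first appeared for list coloring [6].

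We follow the general plans of these algorithms. The difference is that a part of a solution cannot be exchanged for a single best one, so our decompositions must preserve every profile. On the hardness side, the results collected in [12] cover $P_4+P_2$ only for five or more colors, whereas we need it for two. Further sources are credited where their ideas are used.

### 1.4 Definitions and notation

We write $[k]=\{1,\dots,k\}$. The path on $t$ vertices is $P_t$, the symbol $+$ between graphs denotes disjoint union, and $rH$ consists of $r$ disjoint copies of $H$. A graph is *$H$-free* if it has no induced copy of $H$. A bipartite graph is *chordal bipartite* if all its induced cycles have length four.

For a vertex set $X$, let $N[X]$ consist of $X$ and all neighbors of its vertices, and let $N(X)=N[X]\setminus X$. We call $X$ *connected* if $G[X]$ is nonempty and connected.

For sets of vectors, $A+B=\{a+b:a\in A,\ b\in B\}$, and an empty sum equals $\{\mathbf 0\}$. Two subsets of $\{0,\dots,Q\}^k$ can be added in time $O((Q+1)^{2k})$. Our algorithms store one coloring with each profile, so computing all profiles solves the problem.

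## 2 Hardness results

### 2.1 $H$-free graphs

Our first two reductions start from the NP-complete problem Balanced Biclique [13, GT24]. The input is a bipartite graph $F$ with parts $U,W$ and an integer $\ell$. The question is whether some $\ell$ vertices of $U$ are all adjacent to some $\ell$ vertices of $W$. We may assume $|U|=|W|=s\ge\ell\ge1$.

Both reductions use the same frame. Take the complete bipartite graph with parts $U^+=U\cup\{x_1\}$ and $W^+=W\cup\{x_2\}$, together with isolated vertices $x_3,\dots,x_k$. Each reduction adds further vertices, none adjacent to any $x_j$, and specifies two numbers $q_1,q_2$.

All agents have the same profit function $p$, which equals $1$ on $U\cup W$. Let $q$ be the least integer exceeding $q_1$, $q_2$ and the total profit of the vertices other than $x_1,\dots,x_k$. Set
$$p(x_1)=q-q_1,\qquad p(x_2)=q-q_2,\qquad p(x_j)=q\quad(j\ge3).$$

To reach level $q$, each agent must receive exactly one of $x_1,\dots,x_k$. After renaming the agents, agent $j$ receives $x_j$. This gives the following.

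**Observation 2.** *Level $q$ can be reached if and only if $G-\{x_1,\dots,x_k\}$ has disjoint independent sets $X_1,X_2$ with*
$$X_1\cap W=X_2\cap U=\emptyset,\qquad p(X_1)\ge q_1,\qquad p(X_2)\ge q_2.$$

**Theorem 3.** *For every $k\ge2$, the decision version of Fair $k$-Division is strongly NP-complete on graphs that are both $P_6$-free and $(P_4+P_2)$-free, even with identical profit functions.*

*Proof.* Let $m$ be the number of pairs $(u,w)\in U\times W$ that are nonadjacent in $F$. For each such pair, add to the frame a vertex $z_{uw}$ adjacent to $u$ and $w$. Add also $m$ isolated vertices. These $2m$ vertices are called *heavy* and have profit $s+1$. Set $q_1=q_2=m(s+1)+\ell$. All numbers are polynomially bounded.

The two neighbors of $z_{uw}$ are adjacent. Hence the inner vertices of any induced path lie in the complete bipartite graph on $U^+\cup W^+$, and there are at most three of them. So $G$ is $P_6$-free.

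Both $G-U^+$ and $G-W^+$ are disjoint unions of stars and isolated vertices. Thus every induced $P_4$ meets both $U^+$ and $W^+$, and every vertex of $U^+\cup W^+$ has a neighbor on it. Every edge has an end in $U^+\cup W^+$, so $G$ is $(P_4+P_2)$-free.

Suppose that $U'\subseteq U$ and $W'\subseteq W$ form the required biclique. Put $U'$ in $X_1$ and $W'$ in $X_2$. Put $z_{uw}$ in $X_1$ if $u\notin U'$. Otherwise $w\notin W'$, and we put it in $X_2$. Distribute the isolated heavy vertices so that both sets have $m$ heavy vertices. The sets satisfy Observation 2.

Conversely, let $X_1,X_2$ be as in Observation 2. Each set gains at most $s$ from $U\cup W$, so it has at least $m$ heavy vertices. Hence both have exactly $m$, and all heavy vertices are used. It follows that $|X_1\cap U|\ge\ell$ and $|X_2\cap W|\ge\ell$. If some $u\in X_1\cap U$ and $w\in X_2\cap W$ were nonadjacent in $F$, then $z_{uw}$ could belong to neither set. So $F$ contains the biclique. ∎

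*Proof of Theorem 1(c).* If $H$ has a cycle, strong NP-completeness is proved in [4, Section 2.1]. If $H$ is a forest with a vertex of degree at least three, it contains an induced claw. Then all line graphs of bipartite graphs are $H$-free, and the problem is strongly NP-complete on these graphs [4, Section 2.2].

It remains to consider disjoint unions of paths. As $H$ is not an induced subgraph of any $rP_3$, some component has at least four vertices. As $H$ is not an induced subgraph of any $P_5+rP_1$, either this component has at least six vertices or another component has an edge. So $H$ contains an induced $P_6$ or $P_4+P_2$, and Theorem 3 applies. ∎

### 2.2 Chordal bipartite graphs

We now attach paths of length three to the frame. Graphs of a similar shape were used by Huang, Johnson and Paulusma [18] for list coloring with four colors.

**Theorem 4.** *For every $k\ge2$, the decision version of Fair $k$-Division is strongly NP-complete on $P_8$-free chordal bipartite graphs, even with identical profit functions.*

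*Proof.* Let $m=|E(F)|$, where we may assume $m\ge\ell^2$. For each edge $e=uw$ of $F$, with $u\in U$, add vertices $a_e,b_e$ and the path $u\,b_e\,a_e\,w$. Put $L=s+1$ and $M=(m+1)L$. Define $p(a_e)=M$, $p(b_e)=M+L$ and
$$q_1=mM+\ell^2L+(s-\ell),\qquad q_2=mM+(m-\ell^2)L+(s-\ell).$$

The graph is bipartite, with the vertices $a_e$ on the side of $U$. An induced cycle through $a_e$ or $b_e$ contains the 4-cycle $u\,b_e\,a_e\,w$ and so equals it. Every other induced cycle lies in the complete bipartite graph and also has length four.

If $a_e$ or $b_e$ were among the four middle vertices of an induced $P_8$, the path would contain that 4-cycle. So the four middle vertices would induce a $P_4$ in the complete bipartite graph, which is impossible.

Suppose that $U',W'$ form the required biclique, with edge set $E'$. Then
$$X_1=(U\setminus U')\cup\{b_e:e\in E'\}\cup\{a_e:e\notin E'\},$$
$$X_2=(W\setminus W')\cup\{a_e:e\in E'\}\cup\{b_e:e\notin E'\}$$
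are disjoint independent sets of profits $q_1$ and $q_2$, as required in Observation 2.

Conversely, let $X_1,X_2$ be as in Observation 2. Each contains at most one vertex of each pair $\{a_e,b_e\}$. A set missing a pair has profit at most $(m-1)M+mL+s<mM$. Hence every pair is split between $X_1$ and $X_2$.

Let $E'=\{e:b_e\in X_1\}$. Since $s<L$, the two profit bounds give $|E'|\ge\ell^2$ and $m-|E'|\ge m-\ell^2$. So $|E'|=\ell^2$, and the bounds then give $|U\setminus X_1|\le\ell$ and $|W\setminus X_2|\le\ell$.

For $e=uw\in E'$ we have $b_e\in X_1$ and $a_e\in X_2$, so $u\notin X_1$ and $w\notin X_2$. Thus $\ell^2$ edges of $F$ join two sets of size at most $\ell$, and they form the required biclique. ∎

### 2.3 Planar bipartite graphs

Here it is convenient to give each agent a separate target.

**Observation 5.** *Let $h\le k$. Deciding whether some partial $h$-coloring satisfies $p_j(X_j)\ge q_j$ for all $j\in[h]$ reduces to Fair $k$-Division by adding $k$ isolated vertices.*

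Indeed, put $q=\max_jq_j$, and let $q_j=0$ and $p_j=0$ for $j>h$. Make the $j$-th new vertex worth $q-q_j$ to agent $j$ and nothing to the others.

**Theorem 6.** *For every $k\ge3$, the decision version of Fair $k$-Division is strongly NP-complete on planar bipartite graphs.*

*Proof.* Kratochvíl [20] proved that it is NP-complete to decide whether a precoloring of a planar bipartite graph $F$ extends to a proper 3-coloring. Identify colors and agents with $\mathbb Z_3$, and take disjoint copies $F_0,F_1,F_2$ of $F$. The copy of $v$ in $F_i$ is worth $1$ to agent $j$ if color $j-i$ is allowed at $v$, and $0$ otherwise. Each target is $|V(F)|$.

Given an extension $\varphi$, color $F_i$ by $\varphi+i$. Each agent receives one copy of every vertex and meets the target. Conversely, if the targets are met, every vertex contributes $1$, so the coloring of $F_0$ is an extension. Observation 5 completes the proof. ∎

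For two agents we pass through digraphs. A vertex set of a digraph is *closed* if no arc leaves it.

**Lemma 7.** *Let $\Delta$ be a planar digraph with vertex weights $w:V(\Delta)\to\mathbb Z_+$ of total $w_0$, and let $0\le T\le w_0$. Deciding whether $\Delta$ has a closed set of weight exactly $T$ reduces in polynomial time to Fair 2-Division on a planar bipartite graph of maximum degree at most three. The profits are polynomial in $|V(\Delta)|$ and $w_0$.*

*Proof.* Replace each vertex $v$ by a cycle of length $2(\deg v+2)$ whose vertices are alternately *positive* and *negative*. Give each arc incident with $v$ its own pair of consecutive cycle vertices, following the cyclic order of a planar embedding. For each arc $(u,v)$, join the positive vertex of its pair at $u$ to the negative vertex of its pair at $v$. The resulting graph is planar and bipartite, with maximum degree at most three. Let $2s$ be its number of vertices.

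Choose a positive vertex $v^*$ on each cycle and put $M=w_0+1$. Agent 1 values $v^*$ at $M+w(v)$ and all other vertices at $M$. Agent 2 values $v^*$ at $w(v)$ and all other vertices at $0$. The targets are $sM+T$ and $w_0-T$.

Let $C$ be closed and of weight $T$. Let $X_1$ consist of the positive vertices on the cycles of $C$ and the negative vertices on the other cycles. Let $X_2=\{v^*:v\notin C\}$. These sets are disjoint and independent, and they meet the targets.

Conversely, the first target forces $|X_1|\ge s$. So on each cycle, $X_1$ consists of all positive or all negative vertices. Let $C$ be the set of vertices whose cycles are of the first kind. It is closed because $X_1$ is independent. The first target gives $w(C)\ge T$, and the second gives $w_0-w(C)\ge p_2(X_2)\ge w_0-T$. Hence $w(C)=T$. Now apply Observation 5. ∎

**Theorem 8.** *Fair 2-Division on planar bipartite graphs of maximum degree at most three has no pseudo-polynomial algorithm unless FPT = W[1]. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $(nQ)^{o(\sqrt{\log(nQ)})}$.*

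*Proof.* We reduce from the W[1]-hard problem of finding a clique of size $t\ge2$ in a graph $F$ with $n_0$ vertices.

**A grid of constraints.** We first use the standard Grid Tiling formulation [8, Chapter 14]. Each cell $(i,j)$ of a $t\times t$ board chooses an ordered pair of vertices of $F$, which must be equal if $i=j$ and adjacent otherwise. Neighboring cells in a row must agree on the first vertex, and neighboring cells in a column on the second. Such choices exist exactly when $F$ has a $t$-clique.

Number the pairs $0,\dots,m$, where $m=n_0^2-1$. Each cell now chooses a value in $\{0,\dots,m\}$. All requirements can be expressed by listing the allowed pairs of values for every side shared by two cells.

View the cells as unit squares, and call a corner *even* or *odd* according to the parity of its coordinate sum. In each cell $c$, call one odd corner the first and the other the second. For a side $\sigma$ of $c$, define
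$$f_{c,\sigma}(x)=\begin{cases}x&\text{if $\sigma$ ends at the first odd corner of $c$,}\\ m-x&\text{otherwise.}\end{cases}$$

**The digraph.** Let $B$ be the grid digraph on $\{0,\dots,m\}^2$ whose arcs decrease one coordinate by one. Its two *axes* are the sequences $(1,0),\dots,(m,0)$ and $(0,1),\dots,(0,m)$. From $(a,b)$ one reaches exactly the first $a$ vertices of the first axis and the first $b$ of the second. Let $B^-$ be the triangle induced by the vertices with $a+b\le m$. We build $\Delta$ from two kinds of gadgets.

*Cell gadgets.* In each cell $c$, draw two copies of $B^-$ with their origins at the two even corners. In both copies, the first axis runs along a side towards the first odd corner, and the second axis runs towards the second odd corner. The two hypotenuses face each other across a diagonal. Between them place a vertex, called a *token*, for each $x\in\{0,\dots,m\}$, with arcs to $(x,m-x)$ in both copies. Each side $\sigma$ of $c$ now carries an axis, and token $x$ reaches exactly its first $f_{c,\sigma}(x)$ vertices.

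*Side gadgets.* For a side $\sigma$ shared by cells $c,c'$, take a copy of $B$ and call its two axes *ports*. For each $a\in[m]$, add an arc from the $a$-th vertex of the axis of $c$ along $\sigma$ to the $a$-th vertex of the first port. Join $c'$ to the second port in the same way. For each allowed pair $(x,x')$, add a token with a single arc to $(f_{c,\sigma}(x),f_{c',\sigma}(x'))$.

To see that $\Delta$ is planar, shrink the cells slightly. The axes of $c$ and $c'$ along $\sigma$ both run from the even end of $\sigma$ to its odd end. Draw $B$ in the gap between them, with its origin near the even end and its ports along the two borders of the gap. The connecting arcs do not cross. The side tokens have degree one and can be added freely.

**The weights.** Number the gadgets $0,\dots,g-1$, where $g\le3t^2$. For a token $\tau$, let $\nu(\tau)\le2m$ be the number of port vertices reachable from it. Give a token $\tau$ of gadget $i$ the weight vector $(1,\,2^i,\,2m-\nu(\tau))$. Give each port vertex $(0,0,2)$ and every other vertex $(0,0,0)$. We claim that the constraints are satisfiable if and only if some closed set $C$ has weight
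$$(g,\ 2^g-1,\ 2mg).\tag{1}$$

The first two coordinates of (1) hold exactly when $C$ has one token from each gadget. Indeed, $2^g-1$ is not a sum of fewer than $g$ powers of two, so in a sum of exactly $g$ powers no power can repeat.

Suppose $C$ has one token from each gadget. A port $P$ is reachable only from the tokens of one cell gadget and one side gadget. Let the two chosen tokens reach $a_P$ and $b_P$ of its vertices. The third coordinate of the weight of $C$ is
$$2mg+\sum_P\bigl(2|C\cap P|-a_P-b_P\bigr).$$
Since $|C\cap P|\ge\max\{a_P,b_P\}$, equation (1) forces $a_P=b_P$ for every port. The maps $f_{c,\sigma}$ are injective, so each chosen side token records the values of its two cells. These values therefore satisfy all constraints.

Conversely, given a solution of the constraints, take the corresponding tokens and everything reachable from them. No arc enters a token, so this closed set has one token from each gadget. It satisfies $|C\cap P|=a_P=b_P$ for all $P$, and hence has weight (1). This proves the claim.

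**Conclusion.** Encode the weight vectors as integers in base $2^g|V(\Delta)|$. No carries arise from the first two coordinates. If the target exceeds the total weight, the answer is no. Otherwise Lemma 7 gives an equivalent instance with
$$nQ\le2^{O(t^2)}n_0^{O(1)}.$$
A pseudo-polynomial algorithm would thus put Clique in FPT.

Under ETH, 3-colorability of $h$-vertex graphs cannot be decided in time $2^{o(h)}$ [8, Chapter 14]. Split the vertices of such a graph into $t=\lceil h^{1/3}\rceil$ almost equal groups. Let the vertices of $F$ be the proper 3-colorings of the groups, and join compatible colorings of different groups. The $t$-cliques of $F$ are the proper 3-colorings of the whole graph, and $\log n_0=O(h^{2/3})$. Hence $\log(nQ)=O(h^{2/3})$, and the running time in the statement would be $2^{o(h)}$. ∎

## 3 Pseudo-polynomial algorithms for special graph classes

### 3.1 $(P_5+rP_1)$-free graphs

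Fix $r\ge0$. A *list instance* is a tuple $\mathbf V=(V_1,\dots,V_k)$ of vertex sets, called *lists*. Its *support* is $\bigcup_jV_j$. A *$\mathbf V$-coloring* is a partial $k$-coloring with $X_j\subseteq V_j$ for all $j$. Let $\Pi(\mathbf V)$ be the set of profiles of $\mathbf V$-colorings.

We use induction on the number of nonempty lists. Once a vertex is colored, its neighborhood has one color fewer available, so we want to treat that neighborhood separately. This strategy goes back to Hoàng et al. [17]. Versions of the next lemma appear in [7, 21].

**Lemma 9.** *Let $G$ be $P_5$-free, let $d$ be a vertex, and let $L\subseteq N(d)$ be independent. There is $L'\subseteq L$ with $|L'|\le2$ and $N(L')\setminus N[d]=N(L)\setminus N[d]$.*

*Proof.* Take an inclusion-minimal $L'$ satisfying the equality, and suppose it has distinct vertices $v_1,v_2,v_3$. By minimality, each $v_i$ has a neighbor $y_i\notin N[d]$ adjacent to no other vertex of $L'$. If $y_1y_2$ is not an edge, then $y_1v_1dv_2y_2$ is an induced $P_5$. Otherwise $y_2y_1v_1dv_3$ is one. ∎

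**Lemma 10.** *Let $G$ be $(P_5+rP_1)$-free and let $d$ be a vertex. In polynomial time one can compute a family $\mathcal S_d$ of pairs $(A,B)$ such that:*

1. *$A\subseteq N(d)$, $B\subseteq V\setminus N[d]$, and no edge joins $A$ to $B$;*
2. *every independent set avoiding $d$ is contained in $A\cup B$ for some pair.*

*Proof.* Put $O=V\setminus N[d]$. For all $J\subseteq O$ with $|J|\le r$ and all $L'\subseteq N(d)$ with $|L'|\le2$, consider the two sets
$$B=J\qquad\text{and}\qquad B=J\cup\bigl(O\setminus N[J\cup L']\bigr).$$
Pair each with $A=N(d)\setminus N(B)$. Property 1 holds by construction.

Let $I$ be an independent set avoiding $d$. If $|I\cap O|<r$, the pair with $B=I\cap O$ works.

Otherwise choose $J\subseteq I\cap O$ of size $r$. The graph $G-N[J]$ is $P_5$-free and contains $d$ and $I\setminus J$. Apply Lemma 9 in this graph to $L=I\cap N(d)$, and take the second set $B$ for the resulting $L'$. Since $I$ is independent, $I\cap O\subseteq B$ and $L$ has no neighbor in $J$. Every neighbor of $L$ in $O\setminus N[J]$ lies in $N(L')$. So $L$ has no neighbor in $B$, which gives $L\subseteq A$. ∎

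**Lemma 11.** *Let $G$ be $(P_5+rP_1)$-free, and let $\varphi$ be a $\mathbf V$-coloring whose set of colored vertices is $D=\{d_1,\dots,d_h\}$, where $h$ is bounded by a constant. In polynomial time one can compute a family of tuples $(\mathbf V^0,\dots,\mathbf V^h)$ of list instances, with $V^i_j\subseteq V_j$, such that:*

1. *the support of $\mathbf V^0$ avoids $N[D]$, and each $\mathbf V^i$ with $i\ge1$ has fewer nonempty lists than $\mathbf V$;*
2. *the supports within a tuple are pairwise disjoint and avoid $D$;*
3. *the $\mathbf V$-colorings extending $\varphi$ are exactly those obtained by choosing a tuple and taking the union of $\varphi$ with one $\mathbf V^i$-coloring for each $i$.*

*Proof.* Obtain $V_j'$ from $V_j$ by deleting $D$ and all neighbors of vertices that $\varphi$ colors $j$. For every choice of pairs $(A_{ij},B_{ij})\in\mathcal S_{d_i}$, with $i\in[h]$ and $j\in[k]$, define
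$$V_j^i=V_j'\cap A_{ij}\cap\bigcap_{i'<i}B_{i'j}\quad(i\in[h]),\qquad V_j^0=V_j'\cap\bigcap_{i\in[h]}B_{ij}.$$

For $i\ge1$, the support of $\mathbf V^i$ lies in $N(d_i)\setminus N[\{d_1,\dots,d_{i-1}\}]$. Its list for the color of $d_i$ is empty, whereas that list of $\mathbf V$ contains $d_i$. The support of $\mathbf V^0$ avoids $N[D]$. This proves 1 and 2.

If $i\ge1$ and either $i'>i$ or $i'=0$, then $V_j^i\subseteq A_{ij}$ and $V_j^{i'}\subseteq B_{ij}$. No edge joins these sets, so every union described in 3 is a $\mathbf V$-coloring.

Conversely, let $(X_1,\dots,X_k)$ extend $\varphi$. Choose the pairs so that $X_j\setminus D\subseteq A_{ij}\cup B_{ij}$. A vertex of $X_j\setminus D$ then lies in $V_j^i$ if $d_i$ is its first neighbor in $D$, and in $V_j^0$ if it has no neighbor in $D$. ∎

In a $P_5$-free graph, each component of the colored subgraph has a small representative.

**Lemma 12.** *Let $G$ be $P_5$-free and let $C$ be a connected set inducing a $k$-colorable graph. There is a connected set $D\subseteq C$ with $N[D]=N[C]$ and $|D|\le h_k:=(2k+1)\max\{k,3\}$.*

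*Proof.* Every connected $P_5$-free graph has a dominating clique or a dominating $P_3$, by Bacsó and Tuza [2]. So $G[C]$ has a connected dominating set $D_0$ of size at most $\max\{k,3\}$.

Fix a $k$-coloring of $G[C]$. For every $d\in D_0$ and every color class $X$, apply Lemma 9 to $L=X\cap N(d)$. Let $D$ be the union of $D_0$ and all the resulting sets $L'$. It is connected and has at most $h_k$ vertices. Every $v\in C\setminus D_0$ lies in one of the sets $L$, so $N[v]\subseteq N[d]\cup N(L')\subseteq N[D]$. ∎

To combine the components we use the following result. It is stated in [15] for $P_6$-free graphs and extends the work of Lokshtanov, Vatshelle and Villanger [22] on $P_5$-free graphs.

**Theorem 13** (Grzesik, Klimošová, Pilipczuk and Pilipczuk [15]). *Given a $P_6$-free graph $\Gamma$, one can compute in polynomial time a family $\mathcal F$ of vertex sets with the following property. For every maximal independent set $I$, one can add edges not incident with $I$ to obtain a chordal graph whose maximal cliques all belong to $\mathcal F$.*

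Every independent set extends to a maximal one, and every chordal graph has a clique tree. Hence, for *every* independent set $I$, there is a tree decomposition of $\Gamma$ whose bags lie in $\mathcal F$ and contain at most one vertex of $I$ each. The next lemma is a set-valued version of the dynamic program of [11, 22].

**Lemma 14.** *Let $\Gamma$ be $P_5$-free, with a set $M(v)\subseteq\mathbb Z_+^k$ for each vertex $v$. Suppose that*
$$\Sigma=\bigcup_{I\text{ independent}}\ \sum_{v\in I}M(v)$$
*is contained in $\{0,\dots,Q\}^k$. Then $\Sigma$ can be computed in time $|V(\Gamma)|^{O(1)}(Q+1)^{2k}$.*

*Proof.* Assume that $\Gamma$ is nonempty and compute $\mathcal F$. A *block* is either $V(\Gamma)$ or the vertex set of a component of $\Gamma-\Omega$ for some $\Omega\in\mathcal F$. For a block $U$ and a set $Y\subseteq N(U)$ with $|Y|\le1$, define
$$T(U,Y)=\bigcup_{\Omega,Z}\Bigl(\sum_{v\in Z}M(v)+\sum_{U'}T\bigl(U',(Y\cup Z)\cap N(U')\bigr)\Bigr).\tag{2}$$
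Here $\Omega\in\mathcal F$ contains $N(U)$ and meets $U$, the set $Z\subseteq\Omega\cap U$ satisfies $|Y\cup Z|\le1$, and $U'$ ranges over the components of $\Gamma[U\setminus\Omega]$. Each $U'$ is a component of $\Gamma-\Omega$ and is smaller than $U$, so the recursion is well defined.

By induction, each vector of $T(U,Y)$ lies in $\sum_{v\in J}M(v)$ for some $J\subseteq U$ with $J\cup Y$ independent. Indeed, no edges join different sets $U'$, and the vertex of $Y\cup Z$, if there is one, is passed to every $U'$ in which it has a neighbor. In particular all table entries are subsets of $\Sigma$, and (2) can be evaluated within the stated time.

For the converse, fix an independent set $I$ and a tree decomposition as described above. We show by induction on $|U|$ that
$$\sum_{v\in I\cap U}M(v)\subseteq T(U,I\cap N(U))$$
whenever $U=V(\Gamma)$ or $U$ is a component of $\Gamma-\Omega_0$ for a bag $\Omega_0$.

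If $U=V(\Gamma)$, let $\Omega$ be any nonempty bag. Otherwise the bags meeting $U$ form a subtree, and we let $\Omega$ be its bag nearest to $\Omega_0$. Each vertex of $N(U)$ lies in $\Omega_0$ and in a bag of this subtree, and therefore in $\Omega$.

Put $Y=I\cap N(U)$ and $Z=I\cap\Omega\cap U$. Then $|Y\cup Z|\le|I\cap\Omega|\le1$. For each $U'$ we have $N(U')\subseteq N(U)\cup(\Omega\cap U)$, so $(Y\cup Z)\cap N(U')=I\cap N(U')$. The induction hypothesis and (2) give the inclusion. Thus $T(V(\Gamma),\emptyset)=\Sigma$. ∎

As in [1, 16, 21], we apply this to a graph whose vertices are connected sets, the *blob graph* of Gartland et al. [14]. Here its vertices are the small representatives, and each carries the profiles of all components it can represent.

**Theorem 15.** *For fixed $k\ge1$ and $r\ge0$, all profit profiles of a $(P_5+rP_1)$-free graph can be computed in time $n^{O(1)}(Q+1)^{2k}$.*

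*Proof.* We compute $\Pi(\mathbf V)$ for an arbitrary list instance, by induction on the number $c$ of nonempty lists. For $c=0$ the answer is $\{\mathbf0\}$. Let $\mathbf V$ have at most $c$ nonempty lists, and suppose that instances with fewer than $c$ can be solved.

**Case 1: the support of $\mathbf V$ induces a $P_5$-free graph.** Delete all other vertices, so that $G$ is $P_5$-free. Let $\Gamma$ have a vertex for every connected set $D$ with $|D|\le h_k$. Join distinct sets $D,D'$ if $D\cap N[D']\ne\emptyset$.

The graph $\Gamma$ is $P_5$-free. Otherwise, let $D_1,\dots,D_5$ be an induced path in it, and take a shortest path from $D_1$ to $D_5$ in the connected graph $G[D_1\cup\dots\cup D_5]$. Equal or adjacent vertices can lie in $D_i$ and $D_j$ only if $|i-j|\le1$. So this induced path of $G$ has at least five vertices, a contradiction.

For $D\in V(\Gamma)$ put
$$R(D)=\{v:N[v]\subseteq N[D]\}.$$
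Then $D\subseteq R(D)$ and $N[R(D)]=N[D]$. Let $M(D)$ be the set of profiles of $\mathbf V$-colorings whose set $S$ of colored vertices satisfies $D\subseteq S\subseteq R(D)$.

To compute $M(D)$, intersect all lists with $R(D)$ and apply Lemma 11 to every admissible coloring of $D$. Each $\mathbf V^0$ has empty support, because $R(D)\subseteq N[D]$. The other instances are solved by induction.

We claim that
$$\Pi(\mathbf V)=\bigcup_{I\text{ independent in }\Gamma}\ \sum_{D\in I}M(D).\tag{3}$$

Let $D,D'$ be distinct and nonadjacent in $\Gamma$. If some $v\in R(D)$ belonged to $N[R(D')]=N[D']$, then a vertex of $D'$ would lie in $N[v]\subseteq N[D]$, a contradiction. Hence $R(D)$ and $R(D')$ are disjoint and no edge joins them. Colorings chosen for the members of an independent set $I$ can therefore be combined. This proves the inclusion $\supseteq$.

For the other inclusion, take a $\mathbf V$-coloring and apply Lemma 12 to each component $C$ of the subgraph induced by its colored vertices. We obtain sets $D_C$ with $D_C\subseteq C\subseteq R(D_C)$. They are pairwise nonadjacent in $\Gamma$, and the profile of the coloring on $C$ belongs to $M(D_C)$. This proves (3), and Lemma 14 computes its right-hand side.

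**Case 2: the general case.** Enumerate all independent sets $D$ with $|D|\le r$ and all $\mathbf V$-colorings $\varphi$ of $D$, and apply Lemma 11. The instances $\mathbf V^i$ with $i\ge1$ are solved by induction.

If $|D|=r$, then $G-N[D]$ is $P_5$-free, so Case 1 solves $\mathbf V^0$. If $|D|<r$, replace $\mathbf V^0$ by the instance with empty lists. Output the union of all sets
$$\{\text{profile of }\varphi\}+\sum_i\Pi(\mathbf V^i).$$

Every output vector belongs to $\Pi(\mathbf V)$. Conversely, let $S$ be the set of colored vertices of a $\mathbf V$-coloring. If $S$ contains an independent set $D$ of size $r$, the profile is found for that $D$. Otherwise a maximal independent subset $D$ of $S$ has size less than $r$ and satisfies $S\subseteq N[D]$, so the profile is again found.

The induction has at most $k$ levels. Each call makes polynomially many recursive calls and operations on subsets of $\{0,\dots,Q\}^k$. This gives the stated time. ∎

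Theorem 1(a) follows.

### 3.2 $rP_3$-free graphs

The following lemma is due to Lozin and Mosca [24] for $r=2$ and to Lozin [23] in general. A full proof is given by Galby et al. [12, Section 3].

**Lemma 16.** *For an $rP_3$-free graph one can compute in time $n^{O(r)}$ a family $\mathcal A$ of vertex sets such that each member induces a disjoint union of cliques and every independent set is contained in a member.*

We combine it with the matching formulation of [6, 12]. *Exact Matching* asks for a perfect matching with a prescribed number of red edges in a graph with red and blue edges. The randomized polynomial-time algorithm of Mulmuley, Vazirani and Vazirani [26] finds such a matching with probability at least $1/2$ whenever one exists.

**Theorem 17.** *For fixed $k$ and $r$, all profit profiles of an $rP_3$-free graph can be computed in pseudo-polynomial time, deterministically if $k\le3$ and with probability at least $1-2^{-n}$ otherwise. Randomness is used only to solve instances of bipartite Exact Matching.*

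*Proof.* By Lemma 16, it suffices to find, for each $(S_1,\dots,S_k)\in\mathcal A^k$, the profiles of colorings with $X_j\subseteq S_j$ for all $j$. A *slot* is a pair $(j,K)$ where $K$ is a component of $G[S_j]$. Such a coloring amounts to choosing at most one vertex of $K$ for each slot $(j,K)$, with no vertex chosen twice.

Call two slots *linked* if their cliques intersect. A slot $(j,K)$ is linked to no other slot of agent $j$. It is linked to at most one slot of each other agent $j'$, since $K\cap S_{j'}$ is a clique. For $k\le3$ the links therefore form paths and cycles. Scan each of them, keeping the set of attainable profiles for every pair of choices in the first and the current slot. Then add the resulting sets over all paths and cycles.

For general $k$, form a bipartite graph by joining each slot $(j,K)$ to every $v\in K$ with an edge of weight $p_j(v)(Q+1)^{j-1}$. Its matchings correspond to the colorings, and the weight of a matching is the profile written in base $Q+1$.

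For each vertex, add a dummy vertex on the opposite side. Join every dummy vertex by edges of weight zero to all vertices opposite to it, including dummies. Every matching of the original graph now extends to a perfect matching of the same weight.

Replace each edge of weight $\omega>0$ by a path with $2\omega+1$ edges, and make $\omega$ of its odd-numbered edges red. All other edges are blue. This preserves bipartiteness and perfect matchings, and turns weight into the number of red edges. We can thus test each of the $(Q+1)^k$ possible profiles by an Exact Matching instance of pseudo-polynomial size. Repeating each test makes the total failure probability at most $2^{-n}$. ∎

This proves Theorem 1(b). The dependence on Exact Matching cannot be removed in general.

**Proposition 18.** *Fair $k$-Division on $rP_3$-free graphs has a deterministic pseudo-polynomial algorithm for all fixed $k$ and $r$ if and only if bipartite Exact Matching is in P.*

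The proof is in Appendix A. A recent preprint of Du [9] claims that bipartite Exact Matching is in P, which would make Theorem 1 deterministic throughout. None of our proofs relies on that claim.

### 3.3 Interval bigraphs

A bipartite graph is an *interval bigraph* if its vertices can be assigned closed intervals so that vertices on opposite sides are adjacent exactly when their intervals meet. Such a model can be found in polynomial time [25]. The next proof uses the standard dynamic program for graphs of bounded thinness (see [3]).

**Theorem 19.** *For fixed $k\ge1$, all profit profiles of an interval bigraph with a given model can be computed in time $O(n^{2k+1}(Q+1)^k)$.*

*Proof.* Order the vertices by right endpoint. If $u$ precedes $v$ and lies on the opposite side, they are adjacent exactly when the right endpoint of $u$ is at least the left endpoint of $v$. Hence $v$ has a neighbor in a set of earlier vertices if and only if it is adjacent to the last vertex of that set on the opposite side.

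Process the vertices in order. A state records, for each agent and each side, the last vertex assigned, if any. For each of the at most $(n+1)^{2k}$ states, store all attainable profiles. The next vertex is left unassigned or given to one of the agents, and the state determines which choices are feasible. Each of the $n$ steps takes time $O(n^{2k}(Q+1)^k)$. ∎

This also improves the bound $O(n^{3k+1}(Q+1)^{2k})$ given in [5] for convex bipartite graphs.

## 4 Approximation

In [4], approximation schemes are obtained by rounding the states of the dynamic programs. Since Theorem 17 is not a dynamic program, we use the usual scaling of the input instead.

**Theorem 20.** *For fixed $k$ and $r$, Fair $k$-Division has a fully polynomial-time approximation scheme (FPTAS) on $(P_5+rP_1)$-free graphs, interval bigraphs and $rP_3$-free graphs. In the last case the scheme is randomized if $k\ge4$.*

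*Proof.* Let $z^*$ be the optimum, which we may assume positive, and let $0<\varepsilon<1$. For each power of two $\tau\le Q$, put $\delta=\varepsilon\tau/n$ and solve the instance with profits
$$p_j'(v)=\bigl\lfloor\min\{p_j(v),2\tau\}/\delta\bigr\rfloor.$$
Each agent's total profit is at most $2n^2/\varepsilon$, so this takes time polynomial in the input size and $1/\varepsilon$. Return the coloring that is best under the original profits.

Consider the value $\tau$ with $\tau\le z^*<2\tau$. After truncation at $2\tau$, an optimal coloring still gives every agent at least $z^*$. Rounding down to multiples of $\delta$ loses at most $n\delta\le\varepsilon z^*$. Since $p_j\ge\delta p'_j$, the coloring found for this $\tau$ has level at least $(1-\varepsilon)z^*$. ∎

Conversely, an FPTAS run with $\varepsilon=1/(Q+1)$ is an exact pseudo-polynomial algorithm. So none exists in the cases of Theorems 1(c), 4 and 6 unless P = NP, or in the case of Theorem 8 unless FPT = W[1].

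## 5 Conclusions

On $H$-free graphs, the boundary between pseudo-polynomial solvability and strong NP-hardness is the same for every fixed number $k\ge2$ of agents. In the chain of bipartite classes from [4], it lies between interval bigraphs and chordal bipartite graphs.

Two qualifications remain. Our algorithm for $rP_3$-free graphs is randomized when $k\ge4$. For two agents on planar bipartite graphs, we exclude pseudo-polynomial algorithms only under FPT ≠ W[1]. We do not prove strong NP-hardness there, because the profits in our reduction are exponential in the number of gadgets. It would be interesting to know whether the exponent $\sqrt{\log(nQ)}$ in Theorem 8 can be matched by an algorithm.

## Appendix A. Proof of Proposition 18

If bipartite Exact Matching is in P, a matching can also be found in polynomial time by deleting edges one at a time. Theorem 17 is then deterministic.

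For the converse, take a red-blue bipartite graph with parts $A,B$ of size $s$, in which we seek a perfect matching with $t$ red edges. We transform it in two steps.

1. Replace each edge $ab$, with $a\in A$, by a path $a\,b'\,a'\,b$. The edge $ab'$ keeps the color of $ab$, and the other two edges are uncolored.
2. While some vertex $v$ has degree above three, replace it by a path $v'xv''$ with uncolored edges. Attach two of the edges of $v$ to $v'$ and the rest to $v''$.

Both steps preserve perfect matchings and their numbers of red and blue edges. The resulting bipartite graph $F$ has maximum degree at most three and parts of equal size, again called $A,B$. Every perfect matching has exactly $s$ colored edges. Each vertex of $B$ meets at most one colored edge, and we call it *red*, *blue* or *plain* accordingly.

Since degrees are bounded, there is an absolute constant $k$ for which we can greedily find a map $\gamma:B\to[k]$ with two properties. Distinct vertices at distance at most six receive different agents, and all vertices of one agent are of the same kind. We use that kind to describe the agent as well, calling unused agents plain.

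For $a\in A$ put $\Lambda(a)=\gamma(N_F(a))$. Define a conflict graph $G$ on $A$ by joining distinct $a,a'$ if they have a common neighbor in $F$ or if $\Lambda(a)\cap\Lambda(a')=\emptyset$.

Consider an induced path $a\,a'\,a''$ of $G$. Its ends are nonadjacent, so they have distinct neighbors in $F$ with the same agent. If both edges of the path came from common neighbors, these two vertices would be at distance at most six, which is impossible. Thus every induced $P_3$ contains two vertices with disjoint sets $\Lambda$. Two disjoint copies of $P_3$ having the same such pair of sets are joined by an edge. Hence $G$ is $rP_3$-free for $r=4^k+1$.

Put $M=|B|+1$. For each edge $ab$ of $F$, let $p_{\gamma(b)}(a)$ be $M+1$ if the edge is colored and $M$ otherwise. All other profits are zero.

Let $ab$ and $a'b'$ be edges with $a\ne a'$ and $\gamma(b)=\gamma(b')$. Then $a,a'$ are adjacent in $G$ exactly when they have a common neighbor in $F$. In that case $b,b'$ are at distance at most four and so coincide. Thus $a,a'$ are adjacent if and only if $b=b'$. It follows that partial colorings without zero-profit assignments correspond exactly to matchings of $F$.

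Enumerate the polynomially many tuples $(t_1,\dots,t_k)\in\mathbb Z_+^k$ that sum to $t$ over red agents, sum to $s-t$ over blue agents, and vanish on plain agents. Give agent $j$ the target $|\gamma^{-1}(j)|M+t_j$.

A matching meeting the targets covers $B$, so it is perfect. It has at least $t$ red and $s-t$ blue edges, and therefore exactly $t$ red edges. Conversely, every perfect matching with $t$ red edges meets the targets for some tuple. All profits are polynomially bounded, and adding isolated vertices preserves $rP_3$-freeness. By Observation 5, a deterministic pseudo-polynomial algorithm for these $k$ and $r$ puts bipartite Exact Matching in P. ∎
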